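\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{summ}[thm]{Summary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\Ch}{\widehat{\mathbb C}}
\newcommand{\Ha}{\mathcal H^1}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title{Harmonic measure and length on the boundaries of\\ Fatou components of entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

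\begin{document}
\maketitle

\begin{abstract}
We decide whether harmonic measure on the boundary of a basin of a transcendental entire function must be singular with respect to length. For simply connected attracting basins of rational functions, theorems of Przytycki, Urba\'nski and Zdunik show that it must be, unless the boundary lies in a circle.

For transcendental entire functions of finite order we prove singularity for every attracting basin, every parabolic basin and a class of Baker domains. Nothing is assumed about singular values, degrees or Lyapunov exponents. For functions of any order, we prove singularity if the associated inner function is recurrent and not a rotation, and some boundary point lies outside the postsingular set.

In general, however, the answer is negative. We construct a transcendental entire function with an attracting basin whose harmonic measure is absolutely continuous with respect to length. An arbitrarily large proportion of this measure can be placed on a single Lipschitz curve.
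\end{abstract}

\section{Introduction}

Let $U\ne\C$ be a simply connected plane domain, let $\phi:\D\to U$ be a Riemann map, and let $\omega$ be harmonic measure on $\partial U$ at $\phi(0)$. Whether $\omega$ is absolutely continuous or singular with respect to length, that is, to one-dimensional Hausdorff measure $\Ha$, is a basic test of the regularity of $\partial U$. In the first case $\phi$ has a finite non-zero angular derivative almost everywhere. In the second, $\phi$ is twisting almost everywhere: the image of almost every radius winds unboundedly in both directions about its endpoint.

Since the work of Fatou \cite{Fatou}, the boundary of a basin of attraction has been expected to be either part of a circle or highly irregular. For harmonic measure this is made precise by the following result of Przytycki, Urba\'nski and Zdunik \cite{PUZ} and Zdunik \cite{Z90,Z91}.

\begin{thm}\label{thm:Z}
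Let $U$ be a simply connected immediate attracting basin of a rational function of degree at least two. Then either $\partial U$ is a circle or a circular arc, or $\omega\perp\Ha$.
\end{thm}

The aim of this paper is to determine whether Theorem~\ref{thm:Z} extends to transcendental entire functions. All periodic Fatou components of such functions are simply connected; see \cite{Berg}.

The rational theory is local, so it applies to bounded attracting basins of entire functions; see \cite[Section~11]{BKMPZ}. On an unbounded basin, however, the function may have infinite degree, the boundary may be full of singular values, and $\log|f'|$ is not known to be integrable. Hamilton \cite{Ham} proved that certain Julia curves of meromorphic functions are circles or nowhere rectifiable. Basin boundaries are known to have dimension greater than one for exponential maps \cite{BKZ}, and for other functions under conditions on the singular values \cite{BKMPZ}, but the dimension of $\partial U$ does not determine whether $\omega$ is singular. Jov\'e \cite{Jove} developed Pesin theory for harmonic measure, assuming that the singular values are sparse near $\partial U$ and that $\log|f'|$ has a finite positive integral. To our knowledge, the question of singularity has remained open, even for functions of finite order.

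Let $U$ be a Fatou component of period $p$ of a transcendental entire function $f$. Then
\[
g=\phi^{-1}\circ f^p\circ\phi
\]
is an inner function; that is, its radial limits have modulus one almost everywhere.

\begin{defn}
We call $U$ {\em recurrent} if it is not a Siegel disc and
$\sum_{n\ge0}(1-|g^n(0)|)=\infty$.
\end{defn}

This divergence is the criterion of Aaronson \cite{A78} and of Doering and Ma\~n\'e \cite{DM} for recurrence of $g$ on $\partial\D$. Attracting and parabolic basins are recurrent, and so are many Baker domains. Our first result is the simplest. In it, $P(f)$ is the closure of the union of the forward orbits of the singular values of $f$.

\begin{thmA}
Let $U$ be a recurrent Fatou component of a transcendental entire function $f$. If $\partial U\not\subset P(f)$, then $\omega\perp\Ha$.
\end{thmA}

For functions of finite order we need no information at all about singular values. We write $\dist_U$ for hyperbolic distance in $U$, with curvature $-1$.

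\begin{thmB}
Let $f$ be a transcendental entire function of finite order, and let $U$ be a Fatou component of period $p$, not a Siegel disc, such that
\begin{equation}\label{eq:slow}
\limsup_{n\to\infty}\frac{\dist_U(z,f^{pn}(z))}{\log n}<1,\quad\text{for some } z\in U.
\end{equation}
Then $\omega\perp\Ha$. In particular, this holds for every component of an immediate attracting or parabolic basin of $f$.
\end{thmB}

Condition \eqref{eq:slow} also holds for doubly parabolic Baker domains of finite degree; see Example~\ref{ex:baker}. By Lemma~\ref{lem:McM} below, in both theorems $\phi$ is twisting almost everywhere, and the points of $\partial U$ that are vertices of open triangles in $U$ form a set of zero length.

These results might suggest that Theorem~\ref{thm:Z} holds for all entire functions. Our last theorem shows that it does not.

\begin{thmC}
Let $0<\epsilon<1/2$. There is a transcendental entire function $f$, with an attracting fixed point at $0$, whose immediate basin $U$ has the following properties, where $\omega$ is taken at~$0$.
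\begin{itemize}
\item[(a)] We have $\omega\ll\Ha$, and the Riemann map of $U$ has a finite non-zero angular derivative almost everywhere.
\item[(b)] There is a Lipschitz domain $V\subset U$ such that
\[
D(0,1-\epsilon)\subset V\subset D(0,1+\epsilon)\quad\text{and}\quad \omega(\partial V\cap\partial U)\ge1-\epsilon.
\]
\item[(c)] The Riemann map does not extend analytically across any arc of $\partial\D$.
\end{itemize}
\end{thmC}

For attracting basins, our results combine with Lemma~\ref{lem:01} to give the following picture.

\begin{summ}
Let $U$ be a periodic component of an attracting basin of a transcendental entire function $f$.
\begin{itemize}
\item[(a)] Either $\omega\perp\Ha$ or $\omega\ll\Ha$.
\item[(b)] If $\omega\ll\Ha$, then $f$ has infinite order and $\partial U\subset P(f)$, by Theorems~A and~B.
\item[(c)] The case $\omega\ll\Ha$ occurs, by Theorem~C.
\end{itemize}
\end{summ}

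Our construction gives no upper bound on the growth of $f$, and it would be interesting to know how slowly a function as in Theorem~C can grow.

The paper is organised as follows. Section~\ref{sec:prelim} collects known results. In Section~\ref{sec:A} we show that a point of conformality cannot be magnified univalently to a fixed scale infinitely often, and deduce Theorem~A. In Section~\ref{sec:B} we produce such magnifications for functions of finite order and prove Theorem~B. Theorem~C is proved in Section~\ref{sec:C}, and Section~\ref{sec:ex} contains examples.

\section{Preliminary lemmas}\label{sec:prelim}

We write $\lambda$ for normalised length on $\partial\D$, and $\omega(z,\cdot,U)$ for harmonic measure at $z$ in $U$. Maps of $\D$ and their radial limits are denoted by the same letter. The letters $C$ and $c$ denote positive constants which may change from line to line.

The first lemma is due to McMillan, Makarov and Pommerenke; see \cite[Chapter~VI]{GM} and \cite[Chapter~6]{Pom}. A {\em cone point} is a point of $\partial U$ that is a vertex of an open triangle contained in $U$.

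\begin{lem}\label{lem:McM}
Let $\phi:\D\to U$ be conformal, and let $E\subset\partial\D$ be the set where $\phi$ has a finite non-zero angular derivative. Then $\phi$ is twisting at almost every point outside $E$, and
\[
\phi_*(\lambda|_E)\ll\Ha,\qquad \phi_*(\lambda|_{\partial\D\setminus E})\perp\Ha.
\]
On the set of cone points, $\omega$ and $\Ha$ are mutually absolutely continuous.
\end{lem}

Note that $\phi$ is at most two-to-one on $E$. Indeed, the image of any neighbourhood of $\zeta\in E$ contains a sector of opening $3\pi/4$ at $\phi(\zeta)$, and three such sectors with one vertex cannot be disjoint.

For the next lemma, see \cite[Corollary~1.5]{DM} and \cite[Theorem~4.3.8]{Ran}.

\begin{lem}[L\"owner's lemma]\label{lem:Low}
\begin{itemize}
\item[(a)] If $g$ is inner, then $\lambda(g^{-1}(A))=\omega(g(0),A,\D)$ for Borel sets $A\subset\partial\D$. Hence
\begin{equation}\label{eq:Low}
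\tfrac12(1-|g(0)|)\,\lambda(A)\le\lambda(g^{-1}(A))\le\frac{2\lambda(A)}{1-|g(0)|}.
\end{equation}
\item[(b)] If a polynomial $F$ maps a bounded simply connected domain $W$ into itself and fixes $0\in W$, then $\omega(0,F^{-1}(A)\cap\partial W,W)\le\omega(0,A,W)$ for Borel sets $A\subset\partial W$.
\end{itemize}
\end{lem}

Now let $g$ be the inner function of a recurrent component. It is not an automorphism. We normalise $\phi$ so that either $g(0)=0$, or the Denjoy--Wolff point of $g$ is $1$. In the latter case $g'(1)=1$, since otherwise $1-|g^n(0)|$ would decay geometrically. Put $\mu=\lambda$ in the first case and $d\mu=|\zeta-1|^{-2}d\lambda$ in the second, and let
\[
Y=\{\zeta\in\partial\D:|\zeta-1|\ge1\}.
\]

\begin{lem}\label{lem:ADM}
\begin{itemize}
\item[(a)] The map $g$ preserves $\mu$, and almost every orbit visits any given set of positive measure infinitely often.
\item[(b)] There are probability measures $\sigma_\alpha$, carried by $g^{-1}(\alpha)$, such that $\mu=\int\sigma_\alpha\,d\mu(\alpha)$. There is $\theta<1$ such that $\sigma_\alpha(\{\zeta\})\le\theta$ for almost all $\alpha$ and all $\zeta\in Y$.
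\end{itemize}
\end{lem}

\begin{proof}
Part (a) is proved in \cite{A78,DM}. The measures in part (b) are the Aleksandrov--Clark measures; see \cite[Chapter~6]{A97} and \cite{Saks}. If $g(0)=0$, then an atom at $\zeta$ has mass $1/|g'(\zeta)|$, which is at most $(1+|g'(0)|)/2<1$ by the boundary Schwarz lemma.

Otherwise, move to the upper half-plane, with $1$ sent to $\infty$. Then $\mu$ becomes a multiple of Lebesgue measure, $Y$ becomes a bounded interval, and $g$ becomes
\[
G(z)=z+b+\int_\R\frac{1+sz}{s-z}\,d\nu(s),\qquad b\in\R,
\]
where $\nu$ is a finite positive measure and $\nu\neq0$. An atom at $t$ has mass $1/G'(t)$, and
\[
G'(t)=1+\int_\R\frac{1+s^2}{(s-t)^2}\,d\nu(s)\ge1+\frac{\nu(\R)}{1+t^2}.\qedhere
\]
\end{proof}

Finally, let $W_m$ and $W$ be simply connected proper subdomains of $\C$ containing $z_0$. We write $W_m\to W$ if every compact subset of $W$ lies in $W_m$ for large $m$, and no point of $\partial W$ has a neighbourhood contained in infinitely many $W_m$. By Carath\'eodory's kernel theorem, this is equivalent to locally uniform convergence of the Riemann maps $\phi_m$ normalised at $z_0$.

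\begin{lem}\label{lem:Beur}
\begin{itemize}
\item[(a)] Harmonic measure of a simply connected domain satisfies $\omega(D(a,r))\le Cr^{1/2}$ and $\omega(\{|z|>r\})\le Cr^{-1/2}$, with $C$ independent of $a$ and $r$.
\item[(b)] If $W_m\to W$, then $\omega(z_0,\cdot,W_m)\to\omega(z_0,\cdot,W)$ weakly.
\end{itemize}
\end{lem}

Both parts are standard consequences of Beurling's projection theorem \cite[Section~III.9]{GM}. For (b), that theorem shows that the harmonic extension to $W_m$ of a bounded Lipschitz function $\Theta$ differs from $\Theta(z)$ by at most $C\min\{1,\dist(z,\partial W_m)^{1/3}\}$. Now average over $z=\phi_m(r\zeta)$, let $m\to\infty$, and then let $r\to1$.

\section{Proof of Theorem A}\label{sec:A}

In this section and the next, $U$ is a recurrent component of period $p$, $h=f^p$, and $E$ is the set in Lemma~\ref{lem:McM}. By Lindel\"of's theorem, $\phi\circ g=h\circ\phi$ almost everywhere on $\partial\D$.

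\begin{lem}\label{lem:01}
Either $\lambda(E)=0$ and $\omega\perp\Ha$, or $\lambda(E)=1$ and $\omega\ll\Ha$.
\end{lem}

\begin{proof}
Choose a Borel set $Z$ of zero length with $\phi(\zeta)\in Z$ for almost every $\zeta\notin E$. For almost every $\zeta$ with $g(\zeta)\notin E$, we then have $\phi(\zeta)\in h^{-1}(Z)$. This set also has zero length, so Lemma~\ref{lem:McM} shows that $g(\zeta)\in E$ for almost every $\zeta\in E$. By Lemma~\ref{lem:ADM}(a), either $E$ or its complement is null.
\end{proof}

For $x\in\C$, let $\rho_n(x)$ be the supremum of those $\rho\le1$ for which $h^n$ has a holomorphic inverse branch on $D(h^n(x),\rho)$ sending $h^n(x)$ to $x$. We put $\rho_n(x)=0$ if $(h^n)'(x)=0$. The next lemma is a magnification argument of a kind familiar from rigidity theorems in conformal dynamics.

\begin{lem}\label{lem:blow}
Let $\zeta\in E$ and $x=\phi(\zeta)$. Suppose that, for some $n_k\to\infty$, the sequence $(h^{n_k}(x))$ is bounded and $\rho_{n_k}(x)\ge\rho>0$. Then $\phi$ extends analytically across an arc of $\partial\D$.
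\end{lem}

\begin{proof}
Put $t_k=1/|(h^{n_k})'(x)|$. By Koebe's one-quarter theorem, the functions
\[
\Psi_k(s)=h^{n_k}(x+t_ks)
\]
are univalent and uniformly bounded in $D=D(0,\rho/4)$. Also $|\Psi_k'(0)|=1$, so we may assume that $\Psi_k\to\Psi$, where $\Psi$ is univalent. We have $t_k\to0$. Otherwise a subsequence of the iterates would be bounded in a neighbourhood of $x$, and this neighbourhood contains a repelling periodic point.

Since $\zeta\in E$, we have $(\phi(\zeta(1-t_ku))-x)/t_k\to-\zeta\phi'(\zeta)u$ locally uniformly for $\Re u>0$. By the kernel theorem, $(U-x)/t_k\to H$, where $H$ is a half-plane with $0\in\partial H$. Now $h(U)\subset U$ and $h(\partial U)\subset\partial U$. The first inclusion and Hurwitz's theorem give $\Psi(H\cap D)\subset U$. The second gives $\Psi(\partial H\cap D)\subset\partial U$.

Thus $|\phi^{-1}\circ\Psi|\to1$ at $\partial H\cap D$. By reflection, $\phi^{-1}\circ\Psi$ extends across this segment, with non-zero derivative on it. Composing a local inverse with $\Psi$ gives the required extension of $\phi$.
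\end{proof}

Azarina \cite{Az} showed that an analytic Jordan curve invariant under an entire function is a circle or lies in a Siegel disc; see also \cite[Lemma~11.4]{BKMPZ}. We need a local version which allows $U$ to be unbounded.

\begin{lem}\label{lem:noarc}
The map $\phi$ does not extend analytically across any arc of $\partial\D$.
\end{lem}

\begin{proof}
Let $O\subset\partial\D$ be the open set across which $\phi$ extends, put $Z=\partial\D\setminus O$, and suppose that $O\ne\emptyset$. We first show that $g$ is a finite Blaschke product and $Z=\emptyset$.

At each point of $O$, the function $\phi\circ g=h\circ\phi$ has a limit. The cluster set of an inner function at a singularity is $\overline\D$ (see \cite[Theorem~II.6.6]{Gar}), so $g$ is analytic on $O$. Since $g'\ne0$ there, the equation $\phi\circ g=h\circ\phi$ gives $g(O)\subset O$. By reflection, $g$ is a holomorphic self-map of the domain $\Ch\setminus Z$.

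If $Z$ had three points, then by the theorems of Montel and Vitali $g^n$ would converge on $O$ to the Denjoy--Wolff point, contrary to Lemma~\ref{lem:ADM}(a). So $Z$ is finite. If $g$ had a singularity, then by Picard's theorem it would take some unimodular value infinitely often, necessarily on $O$. As $\arg g$ is strictly increasing on each of the finitely many arcs of $O$, we would get $\partial\D=g(O)\subset O$, which leaves no room for a singularity. Hence $g$ is a finite Blaschke product, of degree $d\ge2$. It is a $d$-fold covering of $\partial\D$ and $g^{-1}(Z)\subset Z$, so $Z=\emptyset$.

Thus $U$ is bounded, and $\phi$ is holomorphic in $D(0,r)$ for some $r>1$. On $L=\Ch\setminus D(0,r)$ we have $g^n\to q$ uniformly, where $q\in\{\infty,1\}$ is the reflection of the Denjoy--Wolff point. The function
\[
w\mapsto d^{-n}\sum_{g^n(v)=w}h^n(\phi(v)),
\]
where preimages are counted with multiplicity, is holomorphic on $\Ch\setminus g^n(L)$ and equals $\phi$ on $\D$. So $\phi$ continues to the complement of any small closed disc about $q$. If $q=1$, then $\phi$ is holomorphic on all of $\Ch$, which is absurd. Therefore $q=\infty$ and $\phi$ is entire. Since $\phi\circ g=h\circ\phi$ is locally bounded in $\C$, the map $g$ has no finite poles, so $g(z)=e^{i\vartheta}z^d$.

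Suppose that $\phi$ is not affine. Then it maps some open disc $B\subset\C\setminus\overline\D$ into $U$. This follows from the Casorati--Weierstrass theorem if $\phi$ is transcendental, and by counting preimages if $\phi$ is a polynomial. The sets $g^n(B)$ contain arbitrarily large circles about $0$, and $\phi(g^n(B))\subset U$. This contradicts Liouville's theorem. Hence $\phi$ is affine and $h$ is a polynomial, which is false.
\end{proof}

\begin{proof}[Proof of Theorem A]
Choose $y\in\partial U$ and $\rho\le1$ with $D(y,2\rho)\cap P(f)=\emptyset$. As $\omega(D(y,\rho))>0$, Lemma~\ref{lem:ADM}(a) shows that for almost every $\zeta$ the point $x=\phi(\zeta)$ satisfies $h^n(x)\in D(y,\rho)$ infinitely often. For these $n$ we have $\rho_n(x)\ge\rho$. By Lemmas~\ref{lem:blow} and~\ref{lem:noarc}, $\zeta\notin E$. Thus $\lambda(E)=0$.
\end{proof}

\section{Proof of Theorem B}\label{sec:B}

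Condition \eqref{eq:slow} is clear for attracting basins. If $U$ is parabolic, then an inverse Fatou coordinate maps the sector $\{|\arg w|<3\pi/4\}$ into $U$ and conjugates $w\mapsto w+1$ to $h$. The hyperbolic distance from $1$ to $n+1$ in this sector is $\frac23\log(n+1)$, so \eqref{eq:slow} holds again.

From now on, $f$ has finite order and \eqref{eq:slow} holds. Thus, for some $0<\beta<1$,
\begin{equation}\label{eq:beta}
1-|g^n(0)|\ge c\,(n+1)^{-\beta},\quad\text{for } n\ge0,
\end{equation}
and in particular $U$ is recurrent.

Call a non-negative function $\psi$ on a finite measure space {\em tame} if, for some $b>0$, the measure of $\{\psi>t\}$ is $O(t^{-b})$ as $t\to\infty$. Finite sums, products and maxima of tame functions are tame. For an entire function $F$, let $r_F(x)$ be the supremum of those $r\le1$ for which $F$ is univalent in $D(x,r)$.

\begin{lem}\label{lem:radius}
The functions $|x|$ and $1/r_h(x)$ are tame on $(\partial U,\omega)$.
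\end{lem}

\begin{proof}
List the zeros of $ff'$, with multiplicity and by increasing modulus, as $c_1,c_2,\dots$, and put
\[
\psi(x)=2+|x|+\sup_j\frac1{j^4|x-c_j|},
\]
where an empty supremum is $0$. By Lemma~\ref{lem:Beur}(a), $\psi$ is tame for the harmonic measure of any simply connected domain.

Let $F$ be $f$ or $f'$. Since $F$ has finite order, the differentiated Poisson--Jensen formula gives $K>0$ such that
\[
\left|\frac{F'(z)}{F(z)}\right|\le CR^K+\sum_{|c_j|<2R}\frac2{|z-c_j|},\quad\text{for } |z|\le R,\ R\ge2,
\]
and the sum involves only indices $j\le CR^K$. Taking $R=\psi(x)$, we find a constant $M$ such that $|F'/F|\le\psi(x)^M$ in $D(x,\psi(x)^{-M})$. In this disc $|\log(f'(z)/f'(x))|\le1$, so $\Re(f'(z)/f'(x))>0$ and $f$ is univalent. Thus
\[
1/r_f(x)\le\psi(x)^M\quad\text{and}\quad|f'(x)|\le\psi(x)^M|f(x)|.
\]
By Lemma~\ref{lem:Low}(a), $f^j$ carries $\omega$ to a harmonic measure of the Fatou component containing $f^j(U)$. Hence, for each $j\ge0$, the functions $|f^j(x)|$, $1/r_f(f^j(x))$ and $|f'(f^j(x))|$ are tame on $\partial U$. Finally, Koebe's growth theorem gives
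\[
r_{f^{j+1}}(x)\ge\min\left\{\frac{r_{f^j}(x)}2,\ \frac{r_f(f^j(x))}{4|(f^j)'(x)|}\right\},
\]
and the result follows by induction on $j$.
\end{proof}

The measure $\mu$ may be infinite, so we work with the first return time $\tau$ of $g$ to $Y$, as in \cite{Jove}. We use \eqref{eq:Low} to turn the interior estimate \eqref{eq:beta} into Borel--Cantelli estimates on the circle; compare \cite{DM} and \cite[Section~5]{BEFRS}.

\begin{lem}\label{lem:exc}
Let $\psi$ be tame on $(\partial\D,\lambda)$, and put $\psi^*(\zeta)=\max_{0\le j<\tau(\zeta)}\psi(g^j(\zeta))$. Then $\tau$ and $\psi^*$ are tame on $(Y,\mu)$.
\end{lem}

\begin{proof}
On $Y$, the measures $\mu$ and $\lambda$ are comparable. Let $Y_n=\{\zeta\in Y:\tau(\zeta)>n\}$. The sets $g^{-k}(Y_n)$, $0\le k\le n$, are disjoint, so \eqref{eq:Low} and \eqref{eq:beta} give
\[
1\ge\tfrac12\lambda(Y_n)\sum_{k=0}^n(1-|g^k(0)|)\ge c\,n^{1-\beta}\lambda(Y_n).
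\]
Thus $\tau$ is tame. The same two estimates give
\[
\lambda(\{\zeta\in Y:\psi^*(\zeta)>t\})\le\lambda(Y_n)+\sum_{j<n}\lambda(\{\psi\circ g^j>t\})\le Cn^{\beta-1}+Cn^{1+\beta}t^{-b},
\]
and it remains to take $n=\lceil t^{b/2}\rceil$.
\end{proof}

We now construct inverse branches along typical backward orbits. In place of a Lyapunov exponent we use the classical device of counting large branches by area; see \cite{Lyu}, for example.

\begin{proof}[Proof of Theorem B]
Suppose that $\omega$ is not singular, so $\lambda(E)=1$ by Lemma~\ref{lem:01}. Consider the natural extension of $(g,\mu)$, whose points are the sequences $(\zeta_n)_{n\in\mathbb Z}$ with $g(\zeta_n)=\zeta_{n+1}$. Let $\mathbb P$ be the normalised restriction of its invariant measure to $\{\zeta_0\in Y\}$. The first return map of the shift to this set is invertible and preserves $\mathbb P$. Given $\zeta_0$, the sequence $\zeta_{-1},\zeta_{-2},\dots$ is a Markov chain with transition probabilities $\sigma_\alpha$.

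For $n\ge0$, put
\[
x_n=\phi(\zeta_{-n}),\qquad \rho_n=\rho_n(x_n),\qquad \delta_n=\frac{\rho_n}{|(h^n)'(x_n)|}.
\]
Almost surely, for all $n$, we have $\zeta_{-n}\in E$, $h(x_{n+1})=x_n$ and, since $\omega$ has no atoms, $\rho_n>0$. We show in three steps that $\inf_n\rho_n>0$ almost surely.

\medskip\noindent{\em Step 1.} Let $v_n$ be the number of $j\in\{1,\dots,n\}$ with $\zeta_{-j}\in Y$. We claim that there are constants $K,\gamma>0$ such that, almost surely,
\begin{equation}\label{eq:past}
v_n\ge n^\gamma,\qquad|x_n|\le n^K,\qquad r_h(x_n)\ge n^{-K},\qquad\text{for large } n.
\end{equation}
Let $0=s_0<s_1<\cdots$ be the times $s$ with $\zeta_{-s}\in Y$. Each $\zeta_{-s_k}$ has the same law as $\zeta_0$, and $s_k-s_{k-1}=\tau(\zeta_{-s_k})$. Apply Lemma~\ref{lem:exc} to $\psi=|\phi|+1/(r_h\circ\phi)$, which is tame by Lemma~\ref{lem:radius}. If $K$ is large enough, then by the Borel--Cantelli lemma $\tau(\zeta_{-s_k})\le k^K$ and $\psi^*(\zeta_{-s_k})\le k^K$ for large $k$. So $s_k\le k^{K+2}$ for large $k$, which gives the bound on $v_n$. If $s_{k-1}<n\le s_k$ and $n$ is large, then $k\le n$ and $\psi(\zeta_{-n})\le\psi^*(\zeta_{-s_k})\le n^K$. This proves \eqref{eq:past}.

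\medskip\noindent{\em Step 2.} We claim that, almost surely,
\begin{equation}\label{eq:small}
\delta_n\le n^{-K-5},\quad\text{for large } n.
\end{equation}
Fix $\zeta_0$ and $n$. Distinct inverse branches of $h^n$ on discs centred at $x_0$ have disjoint images. By the one-quarter theorem, the image of the branch sending $x_0$ to $x_n$ contains $D(x_n,\delta_n/4)$. Comparing areas, we see that at most $Cn^{4K+10}$ values of $x_n$ satisfy $|x_n|\le n^K$ and $\delta_n>n^{-K-5}$.

Each such value comes from at most two values of $\zeta_{-n}\in E$, and $\zeta_{-n}$ determines the path $\zeta_{-1},\dots,\zeta_{-n}$. By Lemma~\ref{lem:ADM}(b), this path has conditional probability at most $\theta^{v_n}$. Therefore
\[
\mathbb P\left(v_n\ge n^\gamma,\ |x_n|\le n^K,\ \delta_n>n^{-K-5}\right)\le Cn^{4K+10}\theta^{n^\gamma}.
\]
The right-hand side is summable, so \eqref{eq:small} follows from \eqref{eq:past} and the Borel--Cantelli lemma.

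\medskip\noindent{\em Step 3.} If $n>8$ and the inequalities in \eqref{eq:past} and \eqref{eq:small} hold, then $\rho_n\ge(1-n^{-2})\rho_{n-1}$. For if not, choose $\rho'$ with
\[
\rho_n<\rho'<\min\{2\rho_n,(1-n^{-2})\rho_{n-1}\}.
\]
Let $\Phi$ be the inverse branch of $h^{n-1}$ on $D(x_0,\rho_{n-1})$ with $\Phi(x_0)=x_{n-1}$. For $z\in D(x_0,\rho')$, the growth theorem gives
\[
|\Phi(z)-x_{n-1}|\le n^4\rho'|\Phi'(x_0)|\le2n^4\delta_n|h'(x_n)|<\tfrac14n^{-K}|h'(x_n)|.
\]
So $\Phi(D(x_0,\rho'))$ lies in the image under $h$ of $D(x_n,n^{-K})$, a disc in which $h$ is univalent. This gives an inverse branch of $h^n$ on $D(x_0,\rho')$ sending $x_0$ to $x_n$, contrary to the definition of $\rho_n$.

\medskip
Hence $\inf_n\rho_n>0$ almost surely, and there are $\rho,R>0$ such that the event
\[
\{|x_0|\le R,\ \textstyle\inf_n\rho_n\ge\rho\}
\]
has positive probability. By Poincar\'e's recurrence theorem, some point of this event with $\zeta_0\in E$ returns to it under the shift at times $n_k\to\infty$. This means that $|h^{n_k}(x_0)|\le R$ and $\rho_{n_k}(x_0)\ge\rho$, which contradicts Lemmas~\ref{lem:blow} and~\ref{lem:noarc}.
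\end{proof}

\section{Proof of Theorem C}\label{sec:C}

We obtain $f$ as a limit of polynomials, each considered only on a disc. The basin of such a restricted map is bounded almost everywhere by analytic arcs, namely preimages of the boundary circle. When we enlarge the disc, we alter the polynomial in a thin layer so that it wraps the old circle many times around the boundary of the basin. Most of the boundary then stays almost in place, with almost the same tangents.

Put $\Delta=D(0,1/2)$. For $R\ge1$, call a non-constant polynomial $f$ {\em $R$-admissible} if
\[
f(0)=0\quad\text{and}\quad|f|<1/4\ \text{ on }\ \overline\Delta\cup[0,R+1].
\]
For such $f$ and a bounded Jordan domain $\Omega\supset\Delta$, consider the open set
\[
A(f,\Omega)=\{z:f^n(z)\in\Omega\text{ for all }n\ge0,\text{ and }f^n(z)\to0\},
\]
and let $W=W(f,\Omega)$ be its component containing $0$. Then $\Delta\subset W$ and $f(W)\subset W$, and $W$ is simply connected by the maximum principle. We write $\omega_W=\omega(0,\cdot,W)$. We call $x\in\partial W$ an {\em exit point} if $f(x)\in W$. Since $\partial W$ does not meet $A(f,\Omega)$, exit points lie on $\partial\Omega$.

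The first lemma shows that boundary orbits reach exit points at a definite rate. It is a quantitative form of Shapiro's result \cite{Sha} that composition with a non-inner map fixing $0$ is a strict contraction on the functions in $H^2$ that vanish at $0$.

\begin{lem}\label{lem:exit}
Let $Z=\{x\in\partial W:|f(x)|\le1/4\}$. Then
\[
\omega_W(\{x:f^n(x)\in\partial W\})\le4\sup_{z\in\Omega}|z|^2\,\left(1-\tfrac13\omega_W(Z)\right)^n,\quad\text{for } n\ge0.
\]
\end{lem}

\begin{proof}
Put $I_n=\int|f^n|^2d\omega_W$, and let $u$ solve the Dirichlet problem in $W$ with boundary values $|f^n|^2$. For $z\in W$,
\[
u(z)-|f^n(z)|^2=\int|f^n(x)-f^n(z)|^2\,d\omega(z,x,W)\ge0.
\]
If $|z|\le1/4$, then $\omega(z,\cdot,W)\ge\frac13\omega_W$ by Harnack's inequality in $\Delta$. Since $f^n$ has $\omega_W$-mean zero, the integral is then at least $I_n/3$. The function $u\circ f$ is harmonic in $W$ and continuous on $\overline W$, so
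\[
I_n=u(0)=\int u\circ f\,d\omega_W\ge I_{n+1}+\tfrac13\omega_W(Z)I_n.
\]
The result follows because $|x|\ge1/2$ on $\partial W$.
\end{proof}

For $0<s<1/2$, let $\Gamma_s(x)$ be the interior of the convex hull of $\{x\}\cup D(0,1-s)$, and put
\[
C_s(W)=\{x\in\partial W:|x|\le1+s,\ \Gamma_s(x)\subset W\}.
\]
These sets are compact and increase with $s$. The following proposition is the inductive step.

\begin{prop}\label{prop:step}
Let $f$ be $R$-admissible and $W_0=W(f,D(0,R))$. Let $0<s<s'<1/2$ and $\eta>0$. Then there is an $(R+1)$-admissible polynomial $F$ such that $|F-f|<\eta$ for $|z|\le R-\frac12$, and $W'=W(F,D(0,R+1))$ satisfies
\[
\omega_{W'}(C_{s'}(W'))>\omega_{W_0}(C_s(W_0))-\eta.
\]
\end{prop}

\begin{proof}
Write $D'=D(0,R+1)$.

\medskip\noindent{\em Step 1. Adding a channel.}
Take $0<\delta<1/2$ so small that $|f|<1/4$ on the closure of
\[
S=\{z\in D':\Re z>0,\ |\Im z|<\delta\}.
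\]
Put $\Omega=D(0,R)\cup S$ and $W=W(f,\Omega)$, so $W\supset W_0\cup S$. For both $W_0$ and $W$, the set $Z$ of Lemma~\ref{lem:exit} contains a free boundary arc, about $R$ and $R+1$ respectively. So in both domains almost every boundary orbit reaches an exit point.

If the orbit of $x\in C_s(W_0)$ reaches an exit point of $W_0$ outside $S$, then $x\notin W$ and so $x\in C_s(W)$. Only countably many orbits pass through the point $R$. Since harmonic measure increases with the domain, we can therefore fix $\delta$ so small that
\begin{equation}\label{eq:channel}
\omega_W(C_s(W))>\omega_{W_0}(C_s(W_0))-\eta.
\end{equation}

Near an exit point of $W$, the domains $W$ and $\Omega$ coincide. Apart from the four corners of $\Omega$, the exit points form two relatively open subsets of $\partial\Omega$: a set $X\subset D'$, and the open arc $X'\subset\partial D'$ at the end of the channel.

Call $x\in\partial W$ {\em smooth} if, near $x$, the domain $W$ is exactly one side of an analytic arc. Call $x$ {\em typical} if there is $n\ge0$ such that $f^n(x)\in X\cup X'$, while $f^j(x)\in\Omega$ and $f'(f^j(x))\neq0$ for $j<n$. Pulling back from $f^n(x)$, we see that typical points are smooth.

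Almost every point of $\partial W$ is typical. Indeed, a point of $\partial W\cap\partial\Omega$ that is not an exit point lies on the circle $|z|=R$. For each $k\ge1$, only finitely many points of this circle are mapped to $\partial\Omega$ by $f^k$, by real analyticity, since $|f^k(R)|<1/4$ and $\Im f^k$ is not constant on the circle. Thus only countably many orbits that reach an exit point fail to be typical.

\medskip\noindent{\em Step 2. The new polynomials.}
Let $\phi:\D\to W$ be a Riemann map. The smooth points correspond to an open set $O\subset\partial\D$ of full measure. By reflection, $\phi$ extends holomorphically to a star-shaped domain $\D^*\supset\D\cup O$, with $\phi'\ne0$ on $O$. For $\xi\in X$, put $b(\xi)=\phi^{-1}(f(\xi))\in\D$ and
\[
G(\xi,w)=\phi(M_\xi(w)),\qquad M_\xi(w)=\frac{w+b(\xi)}{1+\overline{b(\xi)}w}.
\]
This is defined on the open set $\mathcal G\subset X\times\C$ where $|b(\xi)w|<1$ and $M_\xi(w)\in\D^*$. Thus $G(\xi,\cdot)$ is a Riemann map of $W$ with $G(\xi,0)=f(\xi)$. Call $(\xi,w)$ {\em good} if $\xi\in X$ and $M_\xi(w)\in O$. For each $\xi\in X$, almost every $w\in\partial\D$ gives a good pair.

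Let $\chi:\overline\Omega\to\overline\D$ be a homeomorphism, conformal in $\Omega$, with $\chi(0)=0$. Extend it by reflection to a neighbourhood of $X$. We shall find integers $N_m\to\infty$ and polynomials $F_m$, which are $(R+1)$-admissible for large $m$, with the following properties, where $w_m=\chi^{N_m}$ denotes a power.
\begin{itemize}
\item[(i)] $F_m\to f$ uniformly on compact subsets of $\Omega\cup X'$.
\item[(ii)] If, along a subsequence, $z_m\to\xi\in X$ and $w_m(z_m)\to w$ with $(\xi,w)\in\mathcal G$, then $F_m(z_m)\to G(\xi,w)$.
\end{itemize}
We use the method of approximate Riemann--Hilbert problems of Forstneri\v c and Globevnik \cite{FG}, keeping control slightly beyond the boundary.

By Runge's theorem there are polynomials $p_k\to\phi$ locally uniformly in $\D^*$. Expand $p_k(M_\xi(w))-p_k(b(\xi))$ in powers of $w$, truncate, and multiply by a cut-off function of $\xi$. In this way we obtain finite sums
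\[
H_m(\xi,w)=\sum_{j\ge1}a_{m,j}(\xi)w^j
\]
such that $f(\xi)+H_m(\xi,w)\to G(\xi,w)$ locally uniformly on $\mathcal G$. Here the $a_{m,j}$ are continuous on $\partial\Omega$ and vanish outside a finite union $X_m\subset X$ of disjoint closed arcs, whose interiors increase to $X$.

By Weierstrass's theorem, there are Laurent polynomials $L_{m,j}$ and $0<\kappa_m<1/m$ such that
\[
\sum_j\left|L_{m,j}(u)-a_{m,j}(\chi^{-1}(u/|u|))\right|m^j<1/m,\quad\text{for } 1-\kappa_m\le|u|\le1+\kappa_m.
\]
Let $K_m$ be the union of $\overline\Omega$ and the collars along $X_m$ in which $1\le|\chi|\le1+\kappa_m$ and $\chi/|\chi|\in\chi(X_m)$. We take $\kappa_m$ so small that the collars lie in $D'$ and $K_m$ is a closed Jordan domain. Now choose $N_m$ so large that $(1+\kappa_m)^{N_m}\ge m$, each $L_{m,j}(u)u^{jN_m}$ is a polynomial vanishing at $0$, and
\[
\sum_j\left(|L_{m,j}(u)u^{jN_m}|+\|a_{m,j}\|_\infty|u|^{jN_m}\right)<1/m,\quad\text{for }|u|\le1-\kappa_m.
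\]
Consider the function $f+\sum_jL_{m,j}(\chi)\chi^{jN_m}$ on $K_m$, extended continuously by a constant along $[R+1,R+2]$. By Mergelyan's theorem, it is within $1/m$ of a polynomial $F_m$ with $F_m(0)=0$.

Then $|F_m-f|\le2/m$ where $|\chi|\le1-\kappa_m$. Also, with $\xi(z)=\chi^{-1}(\chi(z)/|\chi(z)|)$,
\[
|F_m(z)-f(z)-H_m(\xi(z),w_m(z))|\le2/m,\quad\text{for } z\in K_m\setminus\{0\}\text{ with }|w_m(z)|\le m.
\]
Property (i) follows since $H_m(\xi,\cdot)=0$ for $\xi\in X'$. Property (ii) follows since the points $z_m$ there lie in $K_m$ for large $m$. By (i) and the definition on $[R+1,R+2]$, the polynomial $F_m$ is $(R+1)$-admissible for large $m$.

Put $A_m=A(F_m,D')$, $W_m=W(F_m,D')$ and $\omega_m=\omega_{W_m}$. We shall often use the fact that if $z\in D'$ and $F_m(z)\in A_m$, then $z\in A_m$.

\medskip\noindent{\em Step 3. We have $W_m\to W$.}
By (i), each compact subset of $W$ lies in $W_m$ for large $m$. Suppose that a neighbourhood of a point of $\partial W$ lies in $W_m$ along a subsequence. It contains a typical point. By (i) and Hurwitz's theorem, a neighbourhood of some $\xi\in X\cup X'$ also lies in $W_m$ along a subsequence. As $W_m\subset D'$, we have $\xi\in X$. In this neighbourhood $|F_m|\le R+1$, so $F_m\to f$ there by Vitali's theorem. But if $z_m\to\xi$ and $w_m(z_m)=1/2$, then (ii) gives $F_m(z_m)\to G(\xi,1/2)\ne f(\xi)$. This contradiction shows that $W_m\to W$, and so $\omega_m\to\omega_W$ weakly.

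\medskip\noindent{\em Step 4. Harmonic measure at the scale $1/N_m$.}
Put $w_m=0$ where $\chi$ is undefined, and let $Q_m$ be the image of $\omega_m$ under $x\mapsto(x,w_m(x))$. Passing to a subsequence, we assume that $Q_m\to Q$ weakly on $\overline{D'}\times\Ch$. The first marginal of $Q$ is $\omega_W$. We claim that
\begin{equation}\label{eq:good}
Q\text{-almost every }(x,w)\text{ with }x\in X\text{ is good.}
\end{equation}

First let $z_m\in W_m$, with $z_m\to\xi\in X$ and $w_m(z_m)\to w_0$, where $|w_0|=t\in(0,1)$. Introduce the coordinate $\sigma$ by
\begin{equation}\label{eq:coord}
z=z_m+\frac{\sigma\,\chi(\xi)}{N_m\chi'(\xi)}.
\end{equation}
Then $w_m(z)\to w_0e^\sigma$ locally uniformly in $\sigma$. In this coordinate, the domains $W_m$ converge to the half-plane $H=\{|w_0e^\sigma|<1\}$. Indeed, by (ii), $F_m$ maps any compact connected subset of $H$ containing $0$ into a fixed compact subset of $W$ for large $m$, so this subset lies in $W_m$. Also, any neighbourhood of a point of $\partial H$ contains a point $\sigma$ with $(\xi,w_0e^\sigma)$ good. If this neighbourhood lay in infinitely many $W_m$, then by (ii) and Hurwitz's theorem so would a neighbourhood of $G(\xi,w_0e^\sigma)\in\partial W$, contrary to Step~3.

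By Lemma~\ref{lem:Beur}(b), for any continuous $\Theta\ge0$ on $\overline{D'}\times\Ch$,
\begin{equation}\label{eq:micro}
\int\Theta(x,w_m(x))\,d\omega(z_m,x,W_m)\to\int\Theta(\xi,w)\,d\omega(w_0,w,\D)\ge\frac{1-t}{1+t}\int\Theta(\xi,w)\,d\lambda(w).
\end{equation}

Now let $B$ be Brownian motion started at $0$, let $T$ be its exit time from $W$, and let $T_m$ be the first time at which $|w_m(B)|\ge t$. Consider a path with $B(T)\in X$. Then $T_m<T$ and $T_m\to T$. Moreover, $B([0,T_m])\subset W_m$ for large $m$. Otherwise, along a subsequence, there are times $u_m\le T_m$ with $B(u_m)\notin A_m$ and $u_m\to u$. If $u<T$, then $B(u)\in W$, contrary to Step~3. If $u=T$, then $|w_m(B(u_m))|\le t$ and (ii) show that $F_m(B(u_m))$ accumulates only in $W$, so again $B(u_m)\in A_m$ for large $m$.

We apply the strong Markov property at $T_m$, then \eqref{eq:micro} along subsequences of $z_m=B(T_m)$, and then Fatou's lemma. This gives
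\[
\int\Theta\,dQ\ge\frac{1-t}{1+t}\int_X\int_{\partial\D}\Theta(\xi,w)\,d\lambda(w)\,d\omega_W(\xi).
\]
Letting $t\to0$, we get $Q\ge\omega_W|_X\times\lambda$. Both measures give $X\times\Ch$ the mass $\omega_W(X)$, so they agree on this set. This proves \eqref{eq:good}.

\medskip\noindent{\em Step 5. Limits of boundary orbits.}
Let $x^m_0$ be a random point with law $\omega_m$. Put $x^m_j=F_m^j(x^m_0)$, and let $n_m$ be the last $j$ with $x^m_j\in\partial W_m$. By (i), for large $m$ we have $|F_m|<1/4$ on the closure of $S\cap\{|\Im z|<\delta/2\}$. So $W_m$ contains $\Delta$ and this narrower channel, whose end has $\omega_m$-measure bounded below. By Lemma~\ref{lem:exit}, the variables $n_m$ are finite and tight.

We pass to a further subsequence and use Skorokhod's representation theorem. We may then assume that, almost surely, $n_m=n$ for large $m$ and
\[
(x^m_j,w_m(x^m_j))\to(x_j,y_j)\in\overline{D'}\times\Ch,\quad\text{for each }j\ge0,
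\]
where $n$, $x_j$ and $y_j$ are random and $x_0$ has law $\omega_W$. By Lemma~\ref{lem:Low}(b), the law of $(x^m_j,w_m(x^m_j))$ restricted to $\{j\le n_m\}$ is at most $Q_m$. Hence the law of $(x_j,y_j)$ restricted to $\{j\le n\}$ is at most $Q$.

So, almost surely, for each $j\le n$ the point $x_j$ is a typical point of $\partial W$, and $(x_j,y_j)$ is good if $x_j\in X$. Also $x_n\in X'$, since exit points of $W_m$ lie on $\partial D'$. We fix an outcome with these properties.

\medskip\noindent{\em Step 6. Pulling back cones.}
We prove the following statement for $j=n,n-1,\dots,0$.
\begin{itemize}
\item[$(*)_j$] Suppose that, along a subsequence, $z_m\to x_j$, $z_m\ne x_j^m$, and $(z_m-x^m_j)/|z_m-x^m_j|$ tends to a direction pointing strictly into $W$ at $x_j$. Then $z_m\in A_m$ for all large $m$ in the subsequence.
\end{itemize}
In proving $(*)_j$, we are free to pass to further subsequences. There are three cases.

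First let $x_j\in X'$, as happens for $j=n$. By (i), all points of $D'$ in a fixed neighbourhood of $x_j$ lie in $A_m$ for large $m$. Hence $x^m_j\in\partial D'$, so $z_m\in D'$ and $z_m\in A_m$.

Next let $x_j\in\Omega$. Then $F_m\to f$ near $x_j$, and
\[
\frac{F_m(z_m)-x^m_{j+1}}{z_m-x^m_j}\to f'(x_j)\ne0.
\]
Since $f(W)\subset W$, multiplication by $f'(x_j)$ takes strictly inward directions at $x_j$ to strictly inward directions at $x_{j+1}=f(x_j)$. By $(*)_{j+1}$, we have $F_m(z_m)\in A_m$, so $z_m\in A_m$.

Finally let $x_j=\xi\in X$. Use the coordinate \eqref{eq:coord} centred at $x^m_j$, and let $\sigma_m$ be the coordinate of $z_m$. The limit of $\sigma_m/|\sigma_m|$ has negative real part. By (ii), $F_m$ converges in this coordinate, uniformly near $\sigma=0$, to $G(\xi,y_je^\sigma)$. This function has non-zero derivative at $0$, sends $0$ to $x_{j+1}$, and maps the left half-plane into $W$. So if $\sigma_m\to0$, we conclude from $(*)_{j+1}$ as in the previous case. Otherwise we may assume that $|\sigma_m|\ge c$. Since
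\[
w_m(z_m)=w_m(x^m_j)\exp\big(\sigma_m(1+o(1))\big)
\]
and $|y_j|=1$, we may also assume that $w_m(z_m)\to w\in\D$. Then $F_m(z_m)\to G(\xi,w)\in W$, and again $z_m\in A_m$. This completes the induction.

\medskip
Suppose now that $x_0\in C_s(W)$. We show that $\Gamma_{s'}(x^m_0)\subset A_m$ for large $m$. If not, then along a subsequence there are points $z_m\in\Gamma_{s'}(x^m_0)\setminus A_m$ with
\[
z_m\to z\in\overline{\Gamma_{s'}(x_0)}\subset\Gamma_s(x_0)\cup\{x_0\}\subset W\cup\{x_0\}.
\]
By Step~3, $z=x_0$. Any limiting direction of $z_m-x^m_0$ points from $x_0$ to a point of $\overline{D(0,1-s')}$. It is therefore interior to $\Gamma_s(x_0)$ and points strictly into $W$. This contradicts $(*)_0$.

As $\Gamma_{s'}(x^m_0)$ is connected and contains $0$, it follows that $x^m_0\in C_{s'}(W_m)$ for large $m$. By Fatou's lemma,
\[
\liminf_{m\to\infty}\omega_m(C_{s'}(W_m))\ge\omega_W(C_s(W)).
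\]
In view of \eqref{eq:channel} and (i), we can take $F=F_m$ with $m$ large.
\end{proof}

\begin{proof}[Proof of Theorem C]
Choose $0<s_1<s_2<\dots<\epsilon$. The polynomial $f_1(z)=z/10$ is $1$-admissible, $W(f_1,\D)=\D$, and $C_{s_1}(\D)=\partial\D$. Applying Proposition~\ref{prop:step} repeatedly, with $R=k$, $s=s_k$, $s'=s_{k+1}$ and $\eta=\epsilon2^{-k}$, we obtain $k$-admissible polynomials $f_k$ which converge locally uniformly to an entire function $f$. The domains $W_k=W(f_k,D(0,k))$ satisfy
\[
\omega_{W_k}(C_\epsilon(W_k))\ge1-\epsilon.
\]
We have $f(0)=0$ and $|f|\le1/4$ on $\overline\Delta\cup[0,\infty)$, so $|f'(0)|\le1/2$. Let $U$ be the immediate basin of $0$.

Each $W_k$ contains $\Delta$ and omits a point of modulus at most $1+\epsilon$. So, along a subsequence, the Riemann maps $\phi_k:\D\to W_k$ fixing $0$ converge to a conformal map $\phi$ onto a domain $W_\infty\ne\C$. We may also assume that $\phi_k^{-1}\circ f_k\circ\phi_k$ converges to a self-map $g$ of $\D$. Then $f\circ\phi=\phi\circ g$, $g(0)=0$ and $|g'(0)|\le1/2$, so $W_\infty\subset U$. Conversely, any compact connected subset of $U$ containing $0$ lies in $W_k$ for large $k$. Hence $W_\infty=U$. In particular $U\ne\C$, so $f$ is not constant. Being bounded on $[0,\infty)$, it is transcendental.

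Along a further subsequence, $C_\epsilon(W_k)$ converges in the Hausdorff metric to a compact set $\Lambda$. Since $W_k\to U$, we have $\Lambda\subset C_\epsilon(U)$, and $\omega(\Lambda)\ge1-\epsilon$ by Lemma~\ref{lem:Beur}(b). The bounded domain $V=\bigcup_{x\in\Lambda}\Gamma_\epsilon(x)$ is star-shaped with respect to every point of $D(0,1-\epsilon)$, so it is a Lipschitz domain. As $\Lambda\subset\partial V\cap\partial U$, this proves~(b).

The points of $\Lambda$ are cone points, so $\omega$ is not singular, by Lemma~\ref{lem:McM}. Part~(a) now follows from Lemma~\ref{lem:01}, and part~(c) from Lemma~\ref{lem:noarc}.
\end{proof}

\section{Examples}\label{sec:ex}

We first illustrate Theorems~A and~B for Baker domains.

\begin{ex}\label{ex:baker}
Let $U$ be a doubly parabolic Baker domain on which $f^p$ is a proper map of finite degree. Then $g$ is a finite Blaschke product with a parabolic fixed point having two attracting petals, and $1-|g^n(0)|$ is comparable to $n^{-1/2}$. So \eqref{eq:slow} holds, and $\omega\perp\Ha$ if $f$ has finite order. This applies to the invariant Baker domains of $z+e^{-z}$.
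\end{ex}

\begin{ex}
Fatou's function $f(z)=z+1+e^{-z}$ has a Baker domain $U$ of infinite degree containing the right half-plane. Hence $\dist_U(1,f^n(1))\le\log(2n+1)$, and $U$ is recurrent. The singular values are $2+2\pi ik$, $k\in\mathbb Z$, so $P(f)\subset\{\Re z\ge2\}\subset U$. By Theorem~A, $\omega\perp\Ha$.
\end{ex}

Theorem~C shows that the hypothesis of finite order cannot be omitted from Theorem~B. The last example does the same for two other hypotheses.

\begin{ex}
Siegel discs must be excluded, since there are functions $a(e^z-1)$, $|a|=1$, with a Siegel disc bounded by a smooth Jordan curve \cite{Gey}. Also, `entire' cannot be replaced by `meromorphic', since the upper half-plane is an attracting basin of $a\tan z$ for $a>1$.
\end{ex}

\end{document}
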